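\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\mx}{m_\chi}
\newcommand{\ms}{m_{\tilde\tau}}
\newcommand{\me}{m_{\tilde e_R}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}

\begin{document}

\begin{center}
{\Large\bf Low mass neutralino dark matter from a single\\[1mm]
SUSY breaking scale in the light of LHC data}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Existing high scale models reconcile low mass neutralino dark matter (LMNDM) with the LHC data by controlling the bino mass and the gluino mass with independent parameters. We show that this freedom is not needed. We give the gluino and the wino a common mass $M$ at the GUT scale, and set the bino mass, all scalar masses and all trilinear couplings to zero. Two loop running then generates a bino mass of $0.0080\,M$. It also makes the right handed sleptons tachyonic, but a finite hypercharge tadpole of the same order is positive and seven times larger. The model has two continuous parameters. The relic density fixes $\tan\beta\approx 11$, and the Higgs mass then requires a neutralino lighter than about 120 GeV. With the LEP limits, the viable range is about 85--120 GeV. The stau is about 9 GeV heavier than the neutralino, the right handed selectron and smuon are $7.6\pm1.1$ times as heavy, and all coloured sparticles lie above 13 TeV. The calculation is analytic up to one dimensional integrals and is done at the first non-vanishing order.
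\end{abstract}

\section{Introduction}

The LHC has found a Higgs boson of mass $125.20\pm0.11$ GeV \cite{pdg} and has pushed the limits on squarks and gluinos to about 2 TeV. Both facts point to a heavy strongly interacting sector in the minimal supersymmetric standard model (MSSM). A bino that freezes out through slepton interactions, on the other hand, gives the observed relic density $\Omega h^2=0.12$ \cite{planck} most easily if its mass $\mx$ is near 100 GeV.

Bhattacharyya, Choudhury and Datta \cite{bcd} confronted this low mass neutralino dark matter (LMNDM) scenario with the first LHC data. They found it strongly disfavoured in minimal supergravity (mSUGRA), and traced the conflict to the correlation between the strong and electroweak (EW) sectors of that model. They concluded that LMNDM survives if such correlations are given up. Their GUT scale example has nine inputs and a light top squark, which gives a $b\tau j$ plus missing energy signal. Searches for that decay chain have since reached top squark masses above 1 TeV \cite{cms}.

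The room for LMNDM has continued to shrink. Direct detection now disfavours the $Z$ and Higgs funnels \cite{bao}, and the LHC probes coannihilation with selectrons and smuons \cite{hnt}. A light stau remains allowed. High scale models with a light bino and light sleptons include gluino driven supergravity \cite{an}, gaugino mediation with five parameters \cite{cox}, generalized no-scale $\mathcal F$-$SU(5)$ \cite{fsu5} and a Pati--Salam model with seven parameters \cite{ps}. All of them follow the strategy of \cite{bcd}: the bino is light because an input, or a combination of inputs, is chosen to make it so.

In this paper we go further and compute the hierarchy between the two sectors. At $M_G=2\times10^{16}$ GeV we impose
\begin{equation}
M_3=M_2=M,\qquad M_1=0,\qquad m_0=0,\qquad A_0=0 .
\label{bc}
\end{equation}
Here $m_0$ is common to all sfermions and both Higgs doublets. As in mSUGRA, $|\mu|$ and $B$ are traded for $M_Z$ and $\tan\beta$. The only continuous parameters are $M$ and $\tan\beta$, two fewer than in mSUGRA, and the two sectors are completely correlated. Our main result is that this model is viable, with
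\begin{equation}
\mx=8.0\times10^{-3}M,\qquad \me^2=3.7\times10^{-3}M^2,\qquad
\ms^2=\me^2-\frac{2.9\times10^{-5}M^2}{\cos^2\beta},
\label{main}
\end{equation}
and that the measured Higgs mass then forces the neutralino into the low mass range. We know of no earlier MSSM realization of thermal LMNDM, compatible with present data, in which $\mx/m_{\tilde g}$ is a computed loop factor.

Several ingredients are known. Vanishing scalar masses arise in no-scale supergravity and gaugino mediation \cite{noscale}, and were combined with non-universal gaugino masses in \cite{ky,cox}. Gauge mediation by $SU(3)$ and $SU(2)$ adjoint messengers also leaves the bino and the right handed sleptons massless at leading order \cite{adj}; there a second source is added to give them mass. Radiative gaugino masses were studied in \cite{fm}. The hypercharge $D$-term induced by split scalars is contained in the standard one loop self energies \cite{pbmz}, and $D$-term contributions to slepton masses are discussed in \cite{dtw,aels}. The new point is that the MSSM loops alone supply both missing masses, with the sign, ordering and size that LMNDM requires.

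We have run no spectrum generator or event generator. The numbers come from closed formulae and low order quadratures, whose main ordinates are tabulated. The quoted theoretical errors are estimates of omitted orders, not rigorous bounds.

The paper is organized as follows. Section 2 derives Eq.~(\ref{main}). Section 3 imposes the relic density and Section 4 the Higgs mass. Section 5 compares the resulting spectrum with collider and direct search data. Section 6 contains our conclusions.

\section{The sparticle spectrum and LMNDM in the one scale model}

Let $\kappa=1/16\pi^2$ and let $t$ be the logarithm of the renormalization scale. Sparticles with $SU(3)$ or $SU(2)$ charge obtain masses of order $M$ from one loop running. The bino and the right handed sleptons have neither charge, so $M_1/M$ and $\me^2/M^2$ start at order $\kappa$. We compute both at this order, to all orders in $\kappa\ln(M_G/M)$. This requires two loop running and one loop thresholds, evaluated on the one loop solution for the heavy fields.

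We keep the top Yukawa coupling fully and the tau Yukawa coupling to first order in $y_\tau^2$. We neglect the bottom coupling, since $y_b^2/y_t^2\approx0.03$ at the relevant $\tan\beta$. To test the sensitivity to the equality $M_2=M_3$ we write $M_2(M_G)=rM$. Numbers refer to $r=1$ unless stated otherwise.

\medskip\noindent\underline{Couplings:}\medskip

We match to the standard model (SM) at $Q=15$ TeV, a choice justified in Section 4. The SM couplings at 200 GeV are taken from \cite{am}, for $M_t=172.5$ GeV, $M_h=125.25$ GeV and $\alpha_s(M_Z)=0.1179$. Table 1 shows their evolution with the beta functions collected in \cite{butt}. The changes in $\ln h_t$ and $\lambda$ follow from the listed derivatives by Simpson's rule.

\begin{table}[htb]
\centering
\begin{tabular}{|c|ccc|ccc|cc|}
\hline
Scale & $g_3^2$ & $g_2^2$ & $g'^2$ & $h_t^2$ & $-d\ln h_t/dt$ & $h_\tau$ & $\lambda$ & $-d\lambda/dt$\\
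\hline
200 GeV & 1.328 & 0.4184 & 0.1288 & 0.8534 & 0.0563 & 0.01001 & 0.1235 & 0.01907\\
1.73 TeV & 1.053 & 0.4042 & 0.1320 & 0.6877 & 0.0445 & 0.01014 & 0.0896 & 0.01290\\
15 TeV & 0.873 & 0.3909 & 0.1354 & 0.5773 & 0.0371 & 0.01022 & 0.0659 & 0.00936\\
\hline
\end{tabular}
\caption{SM running couplings. The $h_f$ are Yukawa couplings and $V\supset\lambda|H|^4$.}
\end{table}

One loop MSSM running from the last row gives $g_2^2=g_3^2\equiv g^2=0.4535$ at $M_G$. Define
\[
\epsilon=\kappa g^2=2.872\times10^{-3},\qquad s=2\epsilon\,(\ln M_G-t),
\]
so that $s$ runs from 0 at $M_G$ to $s_Q=0.16$ at $Q$. With $g_1^2=\frac53g'^2$, the ratios $x_a=g_a^2/g^2$ are
\begin{equation}
x_3=\frac1{1-3s},\qquad x_2=\frac1{1+s},\qquad x_1=\frac1{0.95+6.6\,s}.
\end{equation}
We write $\bar x_1=x_1(s_Q)=0.4985$. In the rest of this section a prime means $d/ds$, and masses are in units of $M$ where $M$ is not shown.

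\medskip\noindent\underline{The heavy sparticles:}\medskip

The gaugino masses are $M_3=x_3$ and $M_2=rx_2$. Their contributions to the squared scalar masses and to $-A_t$ are
\begin{equation}
q=\tfrac89(x_3^2-1),\qquad w=\tfrac32r^2(1-x_2^2),\qquad u=s\left(\tfrac{16}3x_3+3rx_2\right).
\end{equation}
The scalar masses are
\begin{gather}
m^2_{Q_{1,2}}=q+w,\qquad m^2_{U_{1,2}}=m_D^2=q,\qquad m_L^2=m_{H_d}^2=w,\nonumber\\
m^2_{Q_3}=q+w-I,\qquad m^2_{U_3}=q-2I,\qquad m^2_{H_u}=w-3I,
\label{heavy}
\end{gather}
where $I$ is the effect of the top Yukawa coupling. Put $z=y_t^2/g^2$, $a=-A_t$ and $\Sigma=2q+2w-6I$. The one loop equations read
\begin{equation}
z'=z\left(\tfrac{16}3x_3+3x_2+\tfrac{13}{15}x_1-6z\right),\qquad
a'=u'-6za,\qquad I'=z(\Sigma+a^2).
\end{equation}
They are solved in the usual way \cite{il}. With $E=x_3^{16/9}x_2^{-3}(0.95\,x_1)^{-13/99}$, differentiation verifies that
\begin{gather}
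z=\frac ED,\qquad D=1.88+6\int_0^sE\,ds,\qquad v=\frac6D\int_0^sEu\,ds,\nonumber\\
a=u-v,\qquad 6I=\frac6D\int_0^sE\,(2q+2w+u^2)\,ds-v^2 .
\end{gather}
The constant in $D$ is fixed by $y_t^2(Q)=h_t^2/\sin^2\beta=0.582$, where we anticipate $\tan\beta=11$. Simpson's rule with step 0.02 gives the upper part of Table 2. At $s_Q$,
\begin{equation}
v=0.4886+0.1534\,r,\qquad I=0.2658+0.0290\,r+0.0526\,r^2 .
\end{equation}

\begin{table}[htb]
\centering
\begin{tabular}{|c|ccccc|}
\hline
$s$ & 0 & 0.04 & 0.08 & 0.12 & 0.16\\
\hline
$D$ & 1.880 & 2.171 & 2.600 & 3.252 & 4.290\\
$z$ & 0.532 & 0.672 & 0.836 & 1.034 & 1.284\\
$a$ & 0 & 0.333 & 0.667 & 1.016 & 1.413\\
$q$ & 0 & 0.259 & 0.650 & 1.281 & 2.398\\
$w$ & 0 & 0.1132 & 0.2140 & 0.3042 & 0.3853\\
$I$ & 0 & 0.0094 & 0.0495 & 0.1461 & 0.3474\\
\hline
$N$ & 0 & 10.34 & 24.02 & 43.96 & 77.05\\
$P$ & 0 & 1.770 & 4.942 & 10.99 & 23.76\\
$T$ & 225.8 & 325.9 & 529.5 & 976.8 & 2075.5\\
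$J$ & 10.81 & 6.21 & 1.48 & $-8.41$ & $-37.61$\\
\hline
$J_0$ & 3.32 & 1.32 & $-1.06$ & $-7.81$ & $-31.19$\\
$J_1$ & 4.59 & 4.12 & 3.54 & 2.42 & $-0.37$\\
\hline
$W$ & 0 & 0.1506 & 0.3545 & 0.6164 & 0.9417\\
\hline
\end{tabular}
\caption{The one loop solution and the integrands of Eqs.~(\ref{run}) and (\ref{stau}) for $r=1$. For other $r$, $J=J_0+rJ_1+r^2J_2$, and $J_2$ follows from the three rows shown.}
\end{table}

The EW symmetry is broken radiatively. Neglecting $M_Z/M$, the minimization conditions give
\begin{equation}
\mu^2=\frac{m_{H_d}^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1}=0.666,\qquad
m_A^2=\frac{3I}{|\cos2\beta|}=1.060 .
\label{ewsb}
\end{equation}
The mean top squark mass is $M_S=\sqrt{m_{Q_3}m_{U_3}}=1.427\,M$.

\medskip\noindent\underline{The bino:}\medskip

The ratio $M_1/g_1^2$ is constant at one loop. The two loop equations for $M_1$ and $g_1$ \cite{mv} combine into
\begin{equation}
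\frac d{dt}\,\frac{M_1}{g_1^2}=2\kappa^2\left(\tfrac{88}5g_3^2M_3+\tfrac{27}5g_2^2M_2+\tfrac{26}5y_t^2A_t\right),
\end{equation}
where a term proportional to $M_1$ itself is of higher order. Each term integrates exactly, because $(sx_a)'=x_a^2$ for $a=2,3$ and $v'=6za$. Hence
\begin{equation}
M_1(Q)=-\epsilon\,\bar x_1\left[\tfrac{88}5sx_3+\tfrac{27}5rsx_2-\tfrac{13}{15}v\right]_{s_Q}M
=-(7.15+0.88\,r)\times10^{-3}M .
\label{bino}
\end{equation}
The only threshold correction of the same order is the Higgs--higgsino loop \cite{pbmz}. Its sign depends on that of $\mu$ and its size is
\[
\kappa g'^2|\mu|\sin2\beta\;\frac{m_A^2\ln(m_A^2/\mu^2)}{m_A^2-\mu^2}=1.6\times10^{-4}M .
\]
We absorb this 2\% effect in the error. Since $|\mu|$ and $M_2$ are a hundred times larger than $|M_1|$, the lightest neutralino is an almost pure bino, with
\begin{equation}
\mx=8.0\times10^{-3}M=5.6\times10^{-3}M_S .
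\label{mchi}
\end{equation}
Omitted terms are of relative order a few times $\frac{16}3\kappa g_3^2\approx0.03$. We assign an error of 10\%.

Equation (\ref{bino}) can be compared with published numerical spectra. The three benchmarks of \cite{cox} have GUT scale masses $(M_1,M_2,M_3)=(396,310,4000)$, $(810.4,400,-3500)$ and $(473.5,1500,-3500)$ GeV. Their neutralino masses are 148, 395 and 241 GeV. All three are reproduced within 1 GeV by $0.454M_1-0.0009M_2-0.0079M_3$, where the first and last coefficients are fitted. At 6 TeV, the squark scale of those points, Eq.~(\ref{bino}) gives $0.0075$ for the last coefficient.

\medskip\noindent\underline{The right handed sleptons, running mass:}\medskip

Let $m_E^2$ be the soft mass of $\tilde e_R$ and let $S=\mathrm{Tr}\,Ym^2$. Equation (\ref{heavy}) gives $S=0$. Two loop running generates $S$ at order $\epsilon$, and this feeds back into $m_E^2$ at the order that we keep. Inserting Eq.~(\ref{heavy}) in the two loop equations of \cite{mv} gives
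\begin{align}
\frac{dm_E^2}{dt}&=\tfrac65\,\epsilon x_1(S+2\epsilon P)+\tfrac{12}{25}\,\epsilon^2x_1^2N,\label{rg1}\\
\frac{dS}{dt}&=\tfrac{66}5\,\epsilon x_1(S+2\epsilon P)+\epsilon^2T .\label{rg2}
\end{align}
In the notation of that paper $N=5\sigma_1/g_1^2$ and $P=\mathcal S'/g^2$. Explicitly,
\begin{align}
N&=33q+18w-26I,\\
P&=z(3q-4w+2I)+\tfrac32x_2(3q-4I)+8x_3(w+I)-\tfrac1{10}x_1(27q+8w-12I).
\end{align}
The function $T$ is the hypercharge trace of the remaining two loop terms. The $\sigma_a$ terms drop out of this trace by anomaly cancellation, and what is left is
\begin{align}
T={}&96\,x_2x_3\,(M_3^2+M_2M_3+M_2^2)-\tfrac{288}5x_1x_3M_3^2-\tfrac{48}5x_1x_2M_2^2\nonumber\\
&+8z^2(\Sigma+2a^2)+z\left(32x_3X_3-24x_2X_2+\tfrac{24}5x_1X_1\right),
\label{T}
\end{align}
with $X_b=\Sigma+a^2+2aM_b+2M_b^2$ and $M_1=0$.

Equation (\ref{T}) can be checked from the two loop anomalous dimensions. Apart from a $g_1^4$ term, their trace is
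\[
\mathrm{Tr}\,Y\gamma^{(2)}=24g_2^2g_3^2-\tfrac{72}5g_1^2g_3^2-\tfrac{12}5g_1^2g_2^2+2y_t^4
+y_t^2\left(16g_3^2-12g_2^2+\tfrac{12}5g_1^2\right).
\]
The soft beta functions follow on multiplying $g_a^2g_b^2$ by $4(M_a^2+M_aM_b+M_b^2)$, $y_t^4$ by $4(\Sigma+2a^2)$ and $y_t^2g_b^2$ by $2X_b$. This reproduces Eq.~(\ref{T}).

Since $dx_1/dt=\frac{66}5\epsilon x_1^2$, Eqs.~(\ref{rg1}) and (\ref{rg2}) are equivalent to
\[
\Big(m_E^2-\frac S{11}\Big)'=\frac\epsilon2\Big(\frac T{11}-\frac{12}{25}x_1^2N\Big),\qquad
\Big(\frac S{x_1}\Big)'=-\frac\epsilon2\Big(\frac{132}5P+\frac T{x_1}\Big).
\]
Both quantities vanish at $s=0$. Integrating and eliminating $S$,
\begin{equation}
m_E^2(Q)=\frac\epsilon2\int_0^{s_Q}J\,ds,\qquad
J=\frac T{11}\Big(1-\frac{\bar x_1}{x_1}\Big)-\frac{12}5\bar x_1P-\frac{12}{25}x_1^2N .
\label{run}
\end{equation}
We apply the five point rule with weights $(7,32,12,32,7)\,s_Q/90$ to Table 2. The first term of $J$ gives $+1.735$ and the other two give $-2.162$. Thus
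\begin{equation}
m_E^2(Q)=-0.61\times10^{-3}M^2 .
\label{neg}
\end{equation}
For general $r$ the integral is $-0.738+0.500\,r-0.189\,r^2$, which is always negative. A test for tachyons based on running masses would therefore reject the boundary condition (\ref{bc}).

\medskip\noindent\underline{The right handed sleptons, physical mass:}\medskip

The running mass (\ref{neg}) is itself of order $\kappa M^2$, so the one loop self energy is equally important. The selectron couples to the heavy fields only through the hypercharge $D$-term,
\[
V\supset g'^2\,|\tilde e_R|^2\sum_iY_i|\phi_i|^2 .
\]
Closing the $\phi_i$ line gives
\begin{equation}
\delta m_E^2=\kappa g'^2\,\Theta,\qquad \Theta=\sum_iY_i\,m_i^2\Big(\ln\frac{m_i^2}{Q^2}-1\Big).
\label{tad}
\end{equation}
Its $Q$ dependence cancels the first term of Eq.~(\ref{rg1}), which confirms the sign and normalization.

Summed over components, the weights $Y_i$ are $+1,-2,+1,-1$ for each generation of $Q,U,D,L$. The heavy Higgs doublet has weight $\cos2\beta$, and the light doublet does not contribute. Equations (\ref{heavy}) and (\ref{ewsb}) give $\sum_iY_im_i^2=0$ at this order. We may therefore drop the constant in Eq.~(\ref{tad}) and replace $Q^2$ by any other scale. Choosing $q$,
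\begin{align}
\Theta={}&2(q+w)\ln\frac{q+w}q+(q+w-I)\ln\frac{q+w-I}q\nonumber\\
&+2(q-2I)\ln\frac q{q-2I}+3w\ln\frac qw+3I\ln\frac q{m_A^2}.
\label{theta}
\end{align}
Every term is non-negative if $I\le w\le q$, $0\le2I<q$ and $m_A^2\le q$. These conditions hold at $r=1$. They say that each heavy scalar of positive weight is at least as heavy as each one of negative weight, so the sign of $\Theta$ follows from the mass ordering. Numerically,
\[
\Theta=0.829+0.038+1.165+2.114+0.851=5.00 .
\]
Using $\kappa g'^2=\frac35\epsilon\bar x_1$, the physical mass of $\tilde e_R$ and $\tilde\mu_R$ is
\begin{equation}
\me^2=\frac\epsilon2\,(2.990+1.735-2.162)\,M^2=3.68\times10^{-3}M^2 .
\label{sel}
\end{equation}
The tadpole alone exceeds the sum of the negative terms. An error of 10\% in each of the three entries changes the total by about 16\%, and we assign 20\%. The sleptons are thus not tachyonic, and they are heavier than the bino:
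\begin{equation}
\me/\mx=7.6\pm1.1 .
\label{ratio}
\end{equation}
This ordering is parametric, since $\me\sim\kappa^{1/2}M$ while $\mx\sim\kappa M$.

\medskip\noindent\underline{The stau:}\medskip

The right handed stau has the additional term $4\kappa y_\tau^2(m_L^2+m_{H_d}^2+A_\tau^2)$ in its beta function. To first order in $y_\tau^2$ we have $A_\tau=-3rsx_2$ and $(\ln y_\tau^2)'=3x_2+\frac95x_1$. Therefore
\begin{equation}
\me^2-\ms^2=\frac{2h_\tau^2(Q)}{g^2\cos^2\beta}\int_0^{s_Q}W\,ds,\qquad
W=\Big(\frac{1+s}{1+s_Q}\Big)^3\Big(\frac{\bar x_1}{x_1}\Big)^{3/11}\left(2w+9r^2s^2x_2^2\right).
\label{stau}
\end{equation}
The integral is $0.0629\,r^2$, so that
\begin{equation}
\ms^2=\me^2-2.90\times10^{-5}\,\frac{r^2M^2}{\cos^2\beta}.
\label{stau2}
\end{equation}
We allow 15\% on the coefficient for Yukawa thresholds, including those enhanced by $\tan\beta$. For $M\approx11$ TeV the left-right mixing angle is $m_\tau|\mu|\tan\beta/m_L^2\approx0.004$. Terms of order $M_Z^2$ change $\ms^2$ by less than $0.01\,\me^2$. This completes the derivation of Eq.~(\ref{main}).

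\section{The LMNDM scenario in view of the relic density data}

Only the bino and the right handed stau matter at freeze out. This is the familiar coannihilation system \cite{gs,efos}, for which a short calculation is adequate.

Put $\ms=(1+\delta)\mx$, $R=(1+\delta)^2$ and $\sigma_0=g'^4/(\pi\mx^2)$, with $g'^2=0.128$. The bino--tau--stau coupling is $\sqrt2g'$. We neglect $m_\tau$ and $M_Z$, and denote the hypercharge boson by $B$. At threshold, the spin averaged squared amplitudes for $\chi\tilde\tau\to\tau B$, $\tilde\tau\tilde\tau\to\tau\tau$ and $\tilde\tau\tilde\tau^*\to BB$ are
\[
\frac{2g'^4}{2+\delta},\qquad \frac{64g'^4R}{(1+R)^2},\qquad 8g'^4 .
\]
They come from $s$-channel tau exchange, bino exchange and the seagull vertex, respectively. To obtain $\sigma v$, divide by $32\pi$ times the product of the initial masses, and by 2 for identical final particles. The process $\chi\chi\to\tau^+\tau^-$ has the standard $p$-wave rate $\sigma v=\sigma_0v^2(1+R^2)/[12(1+R)^4]$.

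Let $x$ be $\mx$ divided by the temperature, so that $\langle v^2\rangle=6/x$. The number of staus and antistaus per bino is $\rho=(1+\delta)^{3/2}e^{-x\delta}$. The effective cross section is $\sigma_0\hat\sigma$, with
\begin{equation}
\hat\sigma(x)=\frac1{(1+\rho)^2}\left[\frac{1+R^2}{2x(1+R)^4}+\frac{\rho}{8(1+\delta)(2+\delta)}
+\frac{\rho^2}2\Big(\frac1{(1+R)^2}+\frac1{8R}\Big)\right].
\end{equation}
We use the freeze out formula of \cite{gs} with $x_f=23$ and $\sqrt{g_*}=9.1$:
\begin{equation}
\Omega h^2=\frac{1.07\times10^9\GeV^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\,\sigma_0K}
=\frac{4.25\times10^{-4}}K\Big(\frac{\mx}{100\GeV}\Big)^2,\qquad K=\int_0^1\hat\sigma(x_f/\xi)\,d\xi .
\end{equation}
Simpson's rule with step $1/4$ gives Table 3.

\begin{table}[htb]
\centering
\begin{tabular}{|c|cccc|}
\hline
$\delta$ & 0.06 & 0.08 & 0.10 & 0.12\\
\hline
$10^3K$ & 6.78 & 4.09 & 2.70 & 1.95\\
$\Omega h^2$ for $\mx=100$ GeV & 0.063 & 0.104 & 0.158 & 0.218\\
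\hline
\end{tabular}
\caption{The relic density as a function of the stau--bino splitting.}
\end{table}

As a check, Point 1 of \cite{ps} has $\mx=80$ GeV and $\ms=89$ GeV, and a full numerical calculation there gives $\Omega h^2=0.122$. Interpolation in Table 3 gives 0.12. We allow 20\% for our approximations, which is about 1 GeV in the splitting. The observed density then requires
\begin{equation}
\ms-\mx=9\pm1\GeV\qquad\text{for}\quad 80\GeV\le\mx\le120\GeV .
\label{split}
\end{equation}

By Eq.~(\ref{stau2}), $\ms$ falls continuously from about $7\mx$ to zero as $\tan\beta$ grows. Exactly one value of $\tan\beta$ therefore satisfies Eq.~(\ref{split}). With $\ms\approx1.1\,\mx$ it is given by $1/\cos^2\beta=(3.68-0.08)/0.0290=124$, or
\begin{equation}
\tan\beta=11\pm1.5 ,
\end{equation}
almost independently of $M$. This is the value anticipated in Section 2. Higher orders move the solution, but it exists as long as the selectron remains well above the bino.

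Table 4 repeats the calculation for other wino masses. The mechanism does not rely on $M_2=M_3$, and the ratio $\mx/M_S$ is particularly stable.

\begin{table}[htb]
\centering
\begin{tabular}{|c|cccc|}
\hline
$r$ & $-1$ & $1/2$ & 1 & 2\\
\hline
$10^3\,m_E^2(Q)/M^2$ & $-2.05$ & $-0.77$ & $-0.61$ & $-0.71$\\
$10^3\,\delta m_E^2/M^2$ & 4.22 & 2.43 & 4.29 & 8.00\\
$\me/\mx$ & 7.4 & 5.4 & 7.6 & 9.6\\
$10^3\,\mx/M_S$ & 4.3 & 5.4 & 5.6 & 6.1\\
$\tan\beta$ & 8.5 & 15 & 11 & 8\\
\hline
\end{tabular}
\caption{Dependence on $r=M_2/M_3$ at $M_G$. The last row is fixed by the relic density.}
\end{table}

\section{The neutralino mass in view of the Higgs data}

Only $M$ is now free, and the Higgs mass determines it. We first take $M_S=Q=15$ TeV, that is $M=10.5$ TeV. The matching condition for the quartic coupling is \cite{bgss}
\begin{equation}
\lambda(Q)=\tfrac18(g_2^2+g'^2)\cos^22\beta+3\kappa h_t^4\,\tilde X\Big(F_1-\frac{\tilde X}{12}F_2\Big)+\Delta_{\rm EW}.
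\label{match}
\end{equation}
Our $\lambda$ is half of the one used in \cite{bgss}. Here $\tilde X=(A_t-\mu\cot\beta)^2/M_S^2$ and, with $y=m_{Q_3}/m_{U_3}=1.196$,
\[
F_1=\frac{y\ln y^2}{y^2-1}=0.995,\qquad
F_2=\frac{6y^2\,[2-2y^2+(1+y^2)\ln y^2]}{(y^2-1)^3}=0.987 .
\]
Terms odd in $\mu$ are suppressed by $\cot\beta$ and shift $M_h$ by about $\pm0.1$ GeV. We drop them, so that $\tilde X=0.98$.

The term $\Delta_{\rm EW}$ collects the one loop corrections of \cite{bgss} that contain EW gauge couplings. On our spectrum, and in units of $\kappa$, they are
\begin{itemize}
\item $-0.14$ from stop mixing,
\item $-0.075$ from the other scalar loops,
\item $-0.06$ from the change of scheme,
\item $+0.02$ from gauginos and higgsinos.
\end{itemize}
Equation (\ref{match}) becomes
\[
\lambda(Q)=0.0636+0.0057-0.0016=0.0677 .
\]

According to Table 1, $M_h=125.25$ GeV corresponds to $\lambda(Q)=0.0659$. Raising $M_h$ by 1 GeV raises $\lambda$ by $0.00208$ at 200 GeV \cite{am}. Running to $Q$ multiplies this by $\exp\int(\partial\beta_\lambda/\partial\lambda)\,dt=1.28$, which gives $0.00266$. The excess of $0.0018$ is therefore worth 0.7 GeV.

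When $M_S$ is varied, the SM coupling falls by $0.0094$ per unit of $\ln M_S$. The right side of Eq.~(\ref{match}) falls by $0.0014$, mainly through the running of $h_t$ and $g_2$. Hence
\begin{equation}
M_h=\Big[125.9+3.0\ln\frac{M_S}{15\TeV}\pm0.8\Big]\GeV .
\label{mh}
\end{equation}
The error combines 0.6 GeV from $\delta M_t=0.7$ GeV, 0.2 GeV from $\alpha_s$, 0.2 GeV from $\tan\beta$ and 0.5 GeV allowed for $\tilde X$ and higher order matching.

The measured Higgs mass gives $M_S\approx12$ TeV. Equation (\ref{mchi}), with its 10\% error, turns this into
\begin{equation}
\ln\frac{\mx}{67\GeV}=0\pm0.29 .
\label{pred}
\end{equation}
Allowing twice the error, $\mx\lesssim120$ GeV. A heavy neutralino is therefore excluded in this model. For example, $\mx=300$ GeV would need $M_h\approx129$ GeV.

\section{The model in view of the LEP, LHC and direct search data}

The combined LEP limit on the stau mass is 87--93 GeV for splittings above 7 GeV \cite{nbl}. By Eq.~(\ref{split}), $\mx\gtrsim85$ GeV is safe, while the few GeV below this depend on the exact contour. Together with Eq.~(\ref{pred}) we obtain
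\begin{equation}
85\GeV\lesssim\mx\lesssim120\GeV,\qquad 10.6\TeV\lesssim M\lesssim15\TeV .
\label{window}
\end{equation}
The lower end lies within one standard error of Eq.~(\ref{pred}) and is favoured. The coefficients of Section 2 drift by only a few per cent over this range. Table 5 shows a benchmark.

\begin{table}[htb]
\centering
\begin{tabular}{|cccc|ccccccc|}
\hline
\multicolumn{4}{|c|}{GeV} & \multicolumn{7}{c|}{TeV}\\
$\tilde\chi^0_1$ & $\tilde\tau_1$ & $h$ & $\tilde e_R,\tilde\mu_R$ & $\tilde\ell_L$ & $\tilde H$ & $\tilde W$ & $A$ & $\tilde t_{1,2}$ & $\tilde q$ & $\tilde g$\\
\hline
88 & 97 & $126.0\pm0.8$ & $670\pm70$ & 6.8 & 9.0 & 9.5 & 11 & 14, 17 & 17--18 & 21\\
\hline
\end{tabular}
\caption{The spectrum for $M=11$ TeV, with $\tan\beta\approx11$ adjusted to give $\Omega h^2=0.12$.}
\end{table}

The coloured sparticles, winos and higgsinos are far beyond the LHC. The $b\tau j$ signal of \cite{bcd} is absent, as are all chargino cascades. Direct stau searches at the LHC are not sensitive to a splitting of 9 GeV \cite{nbl}. Since the scalar masses vanish at $M_G$, flavour violation comes only from the Yukawa couplings.

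The relevant LHC channel is the production of $\tilde e_R$ and $\tilde\mu_R$ pairs, which decay to $\ell\tilde\chi^0_1$. The Run 2 limit is 700 GeV if left and right handed sleptons are degenerate \cite{atlas}. The right handed states supply a little over a quarter of that cross section, which falls roughly as the fifth to sixth power of the mass. We therefore estimate a limit near 550 GeV for our spectrum. Equation (\ref{window}) corresponds to $\me=640$--$910$ GeV, which is above this limit and is a target for the high luminosity run.

The direct detection rate is small, and estimates suffice.
\begin{itemize}
\item The Higgs coupling of the neutralino is $c\approx g'M_Z\sin\theta_W\sin2\beta/|\mu|\approx3\times10^{-4}$. With $\sigma_{\rm SI}\approx8\times10^{-45}(c/0.1)^2$ cm$^2$ \cite{chpr}, this gives about $10^{-49}$ cm$^2$.
\item The tau--stau loop induces the anapole operator $C\,\bar\chi\gamma^\mu\gamma_5\chi\,\partial^\nu F_{\mu\nu}$ \cite{kms}. To logarithmic accuracy,
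\[
|C|\approx\frac{e\,g'^2}{48\pi^2(\ms^2-\mx^2)}\ln\frac{(\ms^2-\mx^2)^2}{\ms^2m_\tau^2}\approx2\times10^{-7}\GeV^{-2}.
\]
On xenon this acts like a nucleon cross section $16\alpha C^2m_p^2v^2(Z/A)^2\approx2\times10^{-49}$ cm$^2$, for a halo velocity $v^2\approx6\times10^{-7}$.
\end{itemize}
Both are an order of magnitude below the strongest LZ limit, $2.2\times10^{-48}$ cm$^2$ \cite{lz}.

The model can be excluded at an $e^+e^-$ collider. The stau is lighter than about 130 GeV, so $\sqrt s=250$ GeV reaches most of the range (\ref{window}) and a run at the top threshold reaches all of it. Staus with small splittings can be observed at such machines \cite{nbl}. A measurement of $\mx$ would then predict the selectron mass through Eq.~(\ref{ratio}).

\section{Summary and conclusions}

Since \cite{bcd}, LMNDM has been reconciled with the LHC by removing the correlation between the strong and EW sectors. We have shown that it survives with a complete correlation, in a model with one soft mass and $\tan\beta$. The bino mass arises at two loops. The right handed sleptons owe their positive squared mass to the finite tadpole (\ref{theta}). The relic density fixes $\tan\beta$ and the Higgs mass fixes $M$. The neutralino then comes out at the weak scale, although no parameter was available to put it there.

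The result has the following limitations.
\begin{itemize}
\item Equation (\ref{bc}) is an assumed boundary condition, like that of mSUGRA. Other contributions at $M_G$ must be small compared with $0.02M$ in $M_1$ and with $0.004M^2$ in the slepton masses. In a simple unified group, loops of superheavy fields would generally violate this \cite{hmg}. We have not built an ultraviolet completion.
\item The stau mass is tuned. The cancellation in Eq.~(\ref{stau2}) leaves $\ms^2/\me^2\approx0.02$, and a change of $10^{-3}$ in $\ln\tan\beta$ changes $\Omega h^2$ by a factor of about three. For comparison, the bulk benchmark of \cite{ps} has $\ms^2/\me^2\approx0.001$. The EW scale is also tuned, since $|\mu|\approx9$ TeV.
\item We assume a standard thermal history, with a gravitino that is heavier than the neutralino and does not affect its abundance.
\item As in other models with $m_0=0$, $m_{H_u}^2+m_L^2$ is negative and there are deeper minima at large field values. The EW vacuum is normally very long lived in this situation \cite{rr}, but we have not computed its lifetime.
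\end{itemize}

Within these assumptions the predictions are a bino of 85--120 GeV, a stau about 9 GeV above it, a right handed selectron and smuon of roughly 0.6--0.9 TeV, and no other sparticle below about 6 TeV.

\begin{thebibliography}{99}
\bibitem{pdg} S. Navas et al. (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{bcd} N. Bhattacharyya, A. Choudhury and A. Datta, arXiv:1107.1997.
\bibitem{cms} CMS Collaboration, arXiv:1910.12932; arXiv:2304.07174.
\bibitem{bao} Z. Bao, S. Bisal and J. Cao, arXiv:2610.10219.
\bibitem{hnt} K. Hamaguchi, A. Niki and K. H. To, arXiv:2603.18412.
\bibitem{an} S. Akula and P. Nath, arXiv:1304.5526.
\bibitem{cox} P. Cox, C. Han, T. T. Yanagida and N. Yokozaki, arXiv:1811.12699.
\bibitem{fsu5} X. Yin et al., arXiv:2310.03622; T. Li, J. A. Maxin and D. V. Nanopoulos, arXiv:2611.07385.
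\bibitem{ps} A. Muhammad, I. Khan, T. Li, S. Raza and M. Khan, arXiv:2606.29811.
\bibitem{noscale} K. Inoue, M. Kawasaki, M. Yamaguchi and T. Yanagida, Phys. Rev. D {\bf 45}, 328 (1992); D. E. Kaplan, G. D. Kribs and M. Schmaltz, hep-ph/9911293; Z. Chacko, M. A. Luty, A. E. Nelson and E. Pont\'on, hep-ph/9911323.
\bibitem{ky} S. Komine and M. Yamaguchi, hep-ph/0007327.
\bibitem{adj} T. Han, T. Yanagida and R.-J. Zhang, hep-ph/9804228; G. Bhattacharyya, B. Bhattacherjee, T. T. Yanagida and N. Yokozaki, arXiv:1304.2508.
\bibitem{fm} G. R. Farrar and A. Masiero, hep-ph/9410401.
\bibitem{pbmz} D. M. Pierce, J. A. Bagger, K. T. Matchev and R.-J. Zhang, hep-ph/9606211.
\bibitem{dtw} S. Dimopoulos, S. Thomas and J. D. Wells, hep-ph/9609434.
\bibitem{aels} K. Agashe, M. Ekhterachian, Z. Liu and R. Sundrum, arXiv:2203.01796.
\bibitem{am} Z. Alam and S. P. Martin, arXiv:2211.08576.
\bibitem{butt} D. Buttazzo et al., arXiv:1307.3536.
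\bibitem{il} L. E. Ib\'a\~nez and C. L\'opez, Nucl. Phys. B {\bf 233}, 511 (1984).
\bibitem{mv} S. P. Martin and M. T. Vaughn, hep-ph/9311340.
\bibitem{gs} K. Griest and D. Seckel, Phys. Rev. D {\bf 43}, 3191 (1991).
\bibitem{efos} J. Ellis, T. Falk, K. A. Olive and M. Srednicki, hep-ph/9905481.
\bibitem{bgss} E. Bagnaschi, G. F. Giudice, P. Slavich and A. Strumia, arXiv:1407.4081.
\bibitem{nbl} M. T. N\'u\~nez Pardo de Vera, M. Berggren and J. List, arXiv:2203.15729; arXiv:2604.06103.
\bibitem{atlas} ATLAS Collaboration, arXiv:1908.08215.
\bibitem{chpr} C. Cheung, L. J. Hall, D. Pinner and J. T. Ruderman, arXiv:1211.4873.
\bibitem{kms} J. Kopp, L. Michaels and J. Smirnov, arXiv:1401.6457.
\bibitem{lz} LZ Collaboration, arXiv:2410.17036.
\bibitem{hmg} J. Hisano, H. Murayama and T. Goto, Phys. Rev. D {\bf 49}, 1446 (1994).
\bibitem{rr} A. Riotto and E. Roulet, hep-ph/9512401.
\end{thebibliography}

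\end{document}
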